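\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,top=25mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Quantum search for the end of a path and\\ for Brouwer fixed points in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A union of vertex-disjoint directed paths and cycles is hidden in a known graph. The start of one path is given, and the end of some path has to be found by querying vertices. We determine the quantum query complexity of this problem in the $d$-dimensional grid of side $n$. For every $d\ge3$ it is $\Theta(n^{d/2})$, so Grover search is optimal. For $d=2$ it is $\Theta(n/\sqrt{\log n})$, which is less than the cost of both Grover search and divide and conquer. The faster algorithm extends to all planar graphs.

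In every fixed dimension $d\ge 2$, the same tight bounds hold for Sperner's lemma and for finding Brouwer fixed points. This closes the gap between $\Omega(n^{(d-1)/2})$ and $O(n^{d/2})$ left by Chen, Sun and Teng.
\end{abstract}

\section{Introduction}

We study a search problem of Gerbner, Keszegh, P\'alv\"olgyi, Rote and Wiener~\cite{GKPRW}. A connected graph $G$ and a vertex $s$ are known. An unknown digraph $D$ consists of vertex-disjoint directed paths and cycles of positive length that run along edges of $G$, and one of the paths starts at $s$. A \emph{query} at a vertex reveals the arcs of $D$ that enter and leave it. The task is to find an \emph{endvertex}, that is, the last vertex of a path.

Let $G_d(n)$ be the grid graph on $\{0,\dots,n-1\}^d$. It is shown in~\cite{GKPRW} that the deterministic complexity of the problem is governed by separators. It is $O(\sqrt N)$ in planar graphs with $N$ vertices, and $\Theta(n^{d-1})$ in $G_d(n)$ for fixed $d\ge2$. Here we allow quantum queries.

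\paragraph{Quantum queries and fixed points.}

We use the standard model. Answers are encoded as bit strings, a query is the unitary map $|v,a\rangle\mapsto|v,a\oplus\mathrm{answer}(v)\rangle$, and operations that do not depend on the input are free. An algorithm must succeed with probability at least $2/3$ on every input. We write $q(G)$ for the number of quantum queries needed to find an endvertex, in the worst case over $s$ and $D$.

The path problem is the combinatorial core of the following three problems.

\begin{defi}\label{problems}
\begin{enumerate}
\item \emph{Sperner.} The vertices of the standard triangulation of a $d$-simplex into $n^d$ cells are colored by $0,\dots,d$, and color $i$ does not occur on the $i$-th facet. A query returns the color of a vertex. Find a cell with all $d+1$ colors.
\item \emph{Discrete Brouwer.} A function $f$ maps each vertex $z$ of $G_d(n)$ to one of $0,\pm e_1,\dots,\pm e_d$, so that $z+f(z)$ is in the grid. Points at $\ell_\infty$-distance $1$ never have opposite nonzero values. A query returns a value of $f$. Find a zero of $f$.
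\item \emph{Brouwer.} For a map $F\colon[0,1]^d\to[0,1]^d$, the displacement $F(y)-y$ is $L$-Lipschitz. A query returns $F(y)$, rounded within the cube to any prescribed precision. Given $0<\eps\le1/8$, find $y$ with $\|F(y)-y\|\le\eps$. Here we put $n=L/\eps$.
\end{enumerate}
\end{defi}

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and logarithms have base $2$.

\paragraph{Results.}

Our main theorem determines $q$ for the grids, with constants that depend on neither $n$ nor $d$.

\begin{theorem}\label{grid}
For $n\ge2$ we have
\[
q(G_d(n))=\begin{cases}\Theta\bigl(n/\sqrt{\log n}\bigr)&\text{if } d=2,\\ \Theta\bigl(n^{d/2}\bigr)&\text{if } d\ge3.\end{cases}
\]
The lower bounds hold even if the endvertex is promised to be unique.
\end{theorem}

Thus from dimension three on, and in particular in the hypercube, no algorithm is asymptotically better than Grover search~\cite{Grover} over all vertices. In the plane, Grover search and the separator algorithm both use $\Theta(n)$ queries, and neither is optimal. The improvement needs only planarity.

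\begin{theorem}\label{planar}
Every connected planar graph $G$ with $N\ge2$ vertices satisfies $q(G)=O\bigl(\sqrt{N/\log N}\bigr)$.
\end{theorem}

These two theorems also settle the fixed point problems.

\begin{theorem}\label{fixed}
Fix $d\ge2$ and let $n\to\infty$. Each of the three problems in Definition~\ref{problems} has quantum query complexity $\Theta(n/\sqrt{\log n})$ if $d=2$, and $\Theta(n^{d/2})$ if $d\ge3$.
\end{theorem}

Theorem~\ref{planar} is proved in Section~\ref{upper}, Theorem~\ref{grid} in Section~\ref{lower}, and Theorem~\ref{fixed} in Appendix~\ref{app:fixed}. Section~\ref{concl} treats the case where $D$ is a single path.

\paragraph{Motivation.}

Following a path to its end is the principle behind Papadimitriou's class $\mathbf{PPAD}$~\cite{Pap}, which captures the computation of fixed points and equilibria. Query bounds tell us what a general-purpose algorithm can achieve for these problems. Hirsch, Papadimitriou and Vavasis~\cite{HPV} proved the first exponential lower bounds for Brouwer fixed points. For fixed $d$, Chen and Deng~\cite{CD1} showed that the deterministic complexity is $\Theta(n^{d-1})$, and Chen and Teng~\cite{CT} obtained the same bound for randomized algorithms.

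The quantum question was taken up by Friedl, Ivanyos, Santha and Verhoeven~\cite{FISV}, whose lower bound for the planar Sperner problem is $\Omega(n^{1/4})$ in our notation. Chen, Sun and Teng~\cite{CST} proved $\Omega(n^{(d-1)/2})$ for Sperner's lemma and for discrete and approximate fixed points, and noted the upper bound $O(n^{d/2})$. To our knowledge these were the best bounds. They differ by a factor $\sqrt n$ in every dimension, and they left open whether a quadratic speedup is possible in the plane.

Our lower bound uses the adversary method~\cite{Amb,BSS} with random paths, a combination that Aaronson~\cite{Aar} introduced for local search. The new ingredient is a family of bounded integer flows in which the sink can be moved along a well-spread random path. The algorithm exploits the logarithmic growth of electrical resistance in planar graphs. We reach it through circle packings, following the work of Benjamini and Schramm~\cite{BS} and Gurel-Gurevich and Nachmias~\cite{GN} on recurrence. Quantum states that encode electrical flows appear in work of Piddock~\cite{Pid} and Apers and Piddock~\cite{AP}, where they are prepared by quantum walks. In our setting the graph is known, and such a state is extracted from the hidden flow by a linear map.

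\section{Upper bounds}\label{upper}

A \emph{flow} assigns a real value to each oriented edge, and reversing the edge changes the sign. The \emph{excess} of a vertex is its inflow minus its outflow. We regard a directed path, and also $D$, as a flow with one unit on each arc.

We use three standard tools~\cite{BHMT}. Suppose that a unitary procedure prepares a state whose projection to a marked subspace has norm $\sin\theta$.
\begin{itemize}
\item With $O(T)$ calls to the procedure, its inverse and the test for being marked, we can estimate $\theta$ within $1/T$, with probability at least $0.8$.
\item With $O(T)$ calls we can change the norm of the marked part to $|\sin((2T+1)\theta)|$, by multiplying this part by a scalar.
\item If $\sin\theta\ge1/T$, then $O(T)$ calls produce a marked outcome with constant probability.
\end{itemize}
In particular, if there are at least $k$ endvertices among $N$ vertices, then $O(\sqrt{N/k})$ queries find one. This gives $q(G_d(n))=O(n^{d/2})$.

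\begin{obs}\label{minor}
If $G$ is a minor of $H$, then $q(G)\le2q(H)$. The same holds if $D$ is required to be a single path in both graphs.
\end{obs}

\begin{proof}
Fix a connected branch set in $H$ for each vertex of $G$, a representative for each edge, and a starting vertex in the branch set of $s$. Copy the arcs of $D$ to their representatives and join them up inside the branch sets by a fixed rule. The answers in the branch set of $v$ depend only on the answer at $v$. One query computes that answer and a second one erases it.
\end{proof}

The idea behind Theorem~\ref{planar} is easiest to see in $G_2(n)$ with a unique endvertex $t$ far from $s$. With two queries we can prepare the flow $D$ as a vector of amplitudes, scaled by about $1/n$. Projecting away all circulations leaves the electrical flow from $s$ to $t$, whose norm is about $\sqrt{\log n}$. So it can be amplified with $O(n/\sqrt{\log n})$ queries. A constant fraction of its energy lies within distance $n^{1/4}$ of $t$, so a measurement nearly locates $t$. In the proof we replace the projection by a matrix that works in all planar graphs and with several paths.

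We may assume that $N$ is large. We may also assume that $G$ has maximum degree $3$. Indeed, replace each vertex $v$ by a path on $\deg v$ vertices and attach the edges in their cyclic order. The resulting planar graph has $O(N)$ vertices, and Observation~\ref{minor} applies.

Such a graph $G$ is a subgraph of a plane triangulation of bounded degree \cite[proof of Theorem~1.1]{BS}. After adding two nested triangles around it and triangulating again, all vertices of $G$ and all their neighbors are inner vertices. By Koebe's theorem~\cite{Koebe}, the triangulation is the tangency graph of discs with disjoint interiors, and the centers give a straight-line drawing of it. We identify $v$ with the center of its disc and denote the radius by $\rho_v$. By the Ring Lemma~\cite{RS}, the radii of adjacent inner vertices differ by at most a constant factor. Hence the angles of all triangles incident to vertices of $G$ are bounded away from zero.

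Let $B_v$ be the disc of radius $\eta\rho_v$ around $v$, where $\eta\le1/2$ is a small absolute constant. For an edge $e=uv$ of $G$, let $Y_e$ be the convex hull of $B_u\cup B_v$. If $\eta$ is small enough, then $Y_e$ is covered by the triangles incident to $u$ or $v$. Thus every point lies in $O(1)$ of the sets $Y_e$.

A dyadic square of \emph{level} $j\in\Z$ is a half-open square of side $2^j$ with corners in $2^j\Z^2$. Let $cQ$ denote the square $Q$ enlarged $c$ times about its center. For each dyadic square $Q$ take a smooth function $f_Q\colon\R^2\to[0,1]$ that equals $1$ on $5Q$ and $0$ outside $7Q$, all of them translated and scaled copies of one function. Given a finite family $\mathcal Q$ of dyadic squares, define $\phi_v\in\R^{\mathcal Q}$ by letting $\phi_v(Q)$ be the mean of $f_Q$ over $B_v$. Orient the edges of $G$ arbitrarily, and let $M$ be the matrix with a column $\phi_v-\phi_u$ for each edge $(u,v)$.

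\begin{claim}\label{norm}
$\|M\|=O(1)$, independently of $G$ and $\mathcal Q$.
\end{claim}

\begin{proof}
Let $a\in\R^{\mathcal Q}$ and $f=\sum_Qa_Qf_Q$. The entry of $M^{T}a$ at $e=(u,v)$ is the difference of the means of $f$ over $B_v$ and $B_u$. The Poincar\'e inequality for convex domains~\cite{PW} gives
$\int_{Y_e}|f-\bar f|^2\le(\operatorname{diam}Y_e)^2\int_{Y_e}\|\nabla f\|^2$,
where $\bar f$ is the mean over $Y_e$. Both discs have area $\Omega((\operatorname{diam}Y_e)^2)$, so
\[
\|M^Ta\|^2\le O(1)\sum_e\int_{Y_e}\|\nabla f\|^2\le O(1)\int_{\R^2}\|\nabla f\|^2 .
\]
It remains to bound the norm of the Gram matrix of the fields $\nabla f_Q$. If the level of $Q$ exceeds that of $Q'$ by $i\ge0$, then
\[
\Bigl|\int\nabla f_Q\cdot\nabla f_{Q'}\Bigr|=\Bigl|\int f_{Q'}\,\Delta f_Q\Bigr|=O(4^{-i}).
\]
For given $i$, each $Q'$ occurs in $O(1)$ nonzero entries of this kind, and each $Q$ in $O(4^i)$. These entries therefore form a matrix with absolute row sums $O(1)$ and absolute column sums $O(4^{-i})$. Its norm is $O(2^{-i})$, and we sum these matrices and their transposes over $i$.
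\end{proof}

The \emph{charge} $\chi_v$ is $1$ if $v$ is an endvertex, $-1$ if $v\ne s$ is the start of a path, and $0$ otherwise. It equals the excess of $v$ in $D$, plus one if $v=s$. The total charge is $1$.

Put $\ell=\lceil(\log N)/20\rceil$, and call $j(v)=\lceil\log\rho_v\rceil$ the \emph{level} of $v$. The next claim says that a few negative charges cannot hide all the positive ones.

\begin{claim}\label{visible}
Let $X$ be a set of at most $\ell/64$ vertices with positive total charge. Then there are an endvertex $t\in X$ and at least $\ell/2$ levels $j\in[j(t),j(t)+\ell]$ such that the square $Q$ of level $j$ containing $t$ satisfies $\sum_{v\in X}\chi_v\phi_v(Q)\ge1$.
\end{claim}

\begin{proof}
Call $j\in\Z$ \emph{clean} if no two points of $X$ have distance in $(2^j,2^{j+4}]$. Let $d_1,d_2,\dots$ be the edge lengths of a Euclidean minimum spanning tree of $X$. The tree path between two points at distance $\delta$ has length at least $\delta$, and each of its edges has length at most $\delta$. So if $j$ is not clean, then
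\[
\sum_{i:\,d_i\le2^{j+4}}d_i/2^j\ge1 .
\]
Summed over all $j$, each $d_i$ contributes at most $32$ to the left side. Hence at most $32|X|\le\ell/2$ integers are not clean.

For clean $j$, being at distance at most $2^j$ is an equivalence relation on $X$. These partitions are nested, and range from $\{X\}$ to singletons. Descending through them, we can always choose a class of positive total charge. We arrive at an endvertex $t$ whose class has positive charge at every clean level.

Let $j\ge j(t)$ be clean, and let $Q$ be the square of level $j$ containing $t$. Note that $\rho_t\le2^j$, and that $\rho_v\le\|v-t\|$ for $v\ne t$. If $v$ is in the class of $t$, then $B_v$ is within distance $\frac32 2^j$ of $t$. Thus $B_v\subseteq5Q$ and $\phi_v(Q)=1$. For every other $v\in X$, the distance of $B_v$ from $t$ is at least $\|v-t\|/2>8\cdot2^j$. Thus $B_v$ misses $7Q$ and $\phi_v(Q)=0$. The sum in the claim is therefore the charge of the class of $t$.
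\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
If there are at least $\ell/128$ endvertices, Grover search finds one with $O(\sqrt{N/\ell})$ queries. We describe a procedure for the other case, in which at most $\ell/64$ vertices have nonzero charge. The algorithm runs both procedures a constant number of times, aborts a run that violates the bounds derived below, and verifies the outputs.

First we restrict the range of levels by a shifting argument, as in Baker's technique~\cite{Baker}. Divide $\Z$ into intervals of length $W=\lceil N^{0.6}\rceil$, and group the vertices by the interval that contains their level. Adjacent vertices differ in level by $O(1)$, so for one of the $W$ shifts only $O(N^{0.4})$ edges join different groups. Query the ends of these edges. This reveals the total charge of each group, and we choose a group $U$ for which it is positive.

Let $\mathcal Q$ consist of the squares $Q$ such that $7Q$ meets a disc of the packing and the level of $Q$ is in the interval of $U$ or at most $\ell$ above it. Put
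\[
y=\sum_{v\in U}\chi_v\phi_v\in\R^{\mathcal Q}.
\]
Since $\|\phi_v\|^2\le\sum_Q\phi_v(Q)\le49(W+\ell)$, we have $\|y\|=O(N^{0.3}\log N)$.

The \emph{list} of a square $Q$ of level $j$ consists of the vertices $v\in Q$ with $j(v)\ge j-\ell$. These are at mutual distance at least $2^{j-\ell}$, so the list has $O(4^\ell)=O(N^{0.1})$ elements. Call $Q$ \emph{good} if its list contains an endvertex. Claim~\ref{visible}, applied to the charged vertices of $U$, gives
\begin{equation}\label{goodmass}
\sum_{Q\text{ good}}y_Q^2\ge\ell/2 .
\end{equation}

Let $m=\Theta(N)$ be the number of edges of $G$. Let $x\in\{0,\pm1\}^m$ agree with the flow $D$ on the edges inside $U$ and vanish elsewhere. Then $Mx$ is the sum of the vectors $\phi_v$ weighted by the excesses of $x$. We know $s$ and the flow on all edges leaving $U$, so $y=Mx+b$ for a known vector $b$. By Claim~\ref{norm}, $\|b\|\le\|y\|+\|M\|\sqrt m=O(\sqrt m)$. Hence the known matrix $M'=(\,b/\sqrt m\mid M\,)$ has norm at most a constant $C$.

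Two queries prepare a state whose marked part is $(\sqrt m,x)/\sqrt{2m}$. Apply a unitary that has $M'/C$ as a block, and mark the output of this block. We obtain a procedure with two queries whose marked part is $y/(C\sqrt{2m})$. The norm of this part is $o(1)$, and it is $\Omega(\sqrt{\ell/N})$ by~\eqref{goodmass}. So we can estimate it within ten percent using $O(\sqrt{N/\ell})$ queries. Amplification then gives a unitary procedure with $O(\sqrt N/\|y\|)$ queries whose marked part is $\beta y/\|y\|$, where $\beta=\Omega(1)$.

By~\eqref{goodmass}, the good squares have total amplitude $\Omega(\sqrt\ell/\|y\|)$ in this state. Testing whether a square is good takes $O(N^{0.1})$ queries. A second amplification finds a good square, and hence an endvertex, with
\[
O\Bigl(\frac{\|y\|}{\sqrt\ell}\Bigl(\frac{\sqrt N}{\|y\|}+N^{0.1}\Bigr)\Bigr)=O\bigl(\sqrt{N/\ell}+N^{0.4}\log N\bigr)=O\bigl(\sqrt{N/\log N}\bigr)
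\]
queries.
\end{proof}

\section{Lower bounds}\label{lower}

A \emph{box} is an $n_1\times n_2\times n_3\times n_4$ grid graph whose sides are powers of two, possibly~$1$. Let $V$ be its vertex set, let $N=|V|=2^K$, and let $s$ be a corner. In the \emph{flow problem with bound $B$}, the input is an integer flow with values in $[-B,B]$ and excess $\one_t-\one_s$, where $t=s$ is allowed. A query reveals the flow on the edges at one vertex, and the task is to find the \emph{sink} $t$.

A box is \emph{flat} if $n_1=n_2$ and $n_3=n_4=1$. It is \emph{fat} if $\max_in_i\le C_0N^{2/5}$, where $C_0$ is an absolute constant, fixed in the proof of Theorem~\ref{grid}. Most of this section is devoted to the following result.

\begin{theorem}\label{flow}
There is a constant $B$ such that the flow problem with bound $B$ requires $\Omega(\sqrt{N/\log N})$ quantum queries in flat boxes and $\Omega(\sqrt N)$ in fat boxes.
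\end{theorem}

Flows can be turned into disjoint paths by local uncrossing, an idea of Chen and Deng~\cite{CD2}.

\begin{claim}\label{uncross}
For every $B$ there is a $\mu$ such that the flow problem with bound $B$ reduces to the search for a unique endvertex in the $\mu n_1\times\mu n_2\times n_3\times n_4$ grid. The reduction at most doubles the number of queries.
\end{claim}

\begin{proof}
Replace each vertex by a planar $\mu\times\mu$ block. For each edge of the box, fix $B$ grid edges between the two blocks, called links. Choose them so that their ends, called ports, are well separated points of the perimeters. In the last two directions, this is achieved by letting the position of a link depend on the direction and on the parity of the coordinate in that direction. Reserve two spare ports in each block.

An edge with flow $a$ uses its first $|a|$ links, directed with the flow. This makes some ports entrances and some exits. In the block of $s$, make the first spare port an entrance. Now all blocks have equally many entrances and exits, except for the block of $t$, where we make the second spare port an exit.

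In each block, repeatedly match an entrance with an exit that is next to it among the unmatched entrances and exits on the perimeter. The matching is noncrossing. There are at most $8B+2$ ports, so for large $\mu$ it can be realized by disjoint paths in the block. The result consists of disjoint cycles and one path, which leads from a fixed vertex to the block of $t$. The answers in a block depend only on the flow at the corresponding vertex.
\end{proof}

We need the spectral adversary bound~\cite{Amb,BSS}. We include its short proof because our inputs carry labels.

\begin{claim}\label{adv}
Let $S$ be a finite set of labels, each naming an input with a unique solution. Let $\Gamma$ be a nonnegative $S\times S$ matrix that vanishes on pairs with the same solution. Let $\Gamma_z$ be obtained by setting to zero the entries of the pairs that give the same answer to the query $z$. For every nonnegative unit vector $g$, a quantum algorithm needs $\Omega\bigl(g^T\Gamma g/\max_z\|\Gamma_z\|\bigr)$ queries.
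\end{claim}

\begin{proof}
Let $\varphi_i$ be the current state of the algorithm on input $i$, and consider $\sum_{i,j}\Gamma(i,j)g_ig_j\langle\varphi_i,\varphi_j\rangle$. Initially this is $g^T\Gamma g$. At the end, states with different solutions have inner product at most $2\sqrt2/3$ in absolute value, so the sum has dropped by a constant factor. Only queries change it. If $\Pi_z$ projects to query position $z$, then one query changes it by at most
\[
2\sum_z\sum_{i,j}\Gamma_z(i,j)\,g_i\|\Pi_z\varphi_i\|\,g_j\|\Pi_z\varphi_j\|
\le2\sum_z\|\Gamma_z\|\sum_ig_i^2\|\Pi_z\varphi_i\|^2\le2\max_z\|\Gamma_z\|.\qedhere
\]
\end{proof}

We will relate a flow with sink $u$ to the flows obtained by adding a random path from $u$ to $v$. The path should visit any given vertex with small probability, and yet the flow must stay bounded. To achieve both, we build the path by coin tosses at all scales and keep a bounded counter for each coin.

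\paragraph{Cells and pieces.}

Regard the vertices as unit cubes in $\R^4$. The whole box is the only \emph{$K$-cell}. For $k=K,\dots,1$, choose the direction of a longest side of the $k$-cells, and halve all of them in this direction to get the $(k-1)$-cells. In this step we call the chosen direction \emph{vertical} and the others \emph{horizontal}.

A \emph{$k$-face} $F$ is a common facet of two $k$-cells, and its \emph{area} $|F|$ is its three-dimensional volume. The $k$-cells and $k$-faces are the vertices and edges of a graph $H_k$, and $H_0$ is the box. A $k$-cell has at most one \emph{top} face, one \emph{bottom} face and six \emph{side} faces. Halving splits each side face in two and creates one \emph{middle} face in each cell.

Let $\ell_k$ be the longest side of a $k$-cell, and put $A_k=2^k/\ell_k$. Top, bottom and middle faces have area $A_k$. A side that has already been halved has length at least $\ell_k/2$, so every $k$-face has area $A_k$ or $2A_k$.

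In a flat box, $A_k=\Theta(2^{k/2})$. In a fat box, write $\ell_k=(\max_in_i)^\tau$ with $0\le\tau\le1$. The $i$-th side of a $k$-cell is at least $n_i^\tau/2$, so $2^k\ge N^\tau/16$. Thus $\ell_k=O(2^{2k/5})$ and $A_k=\Omega(2^{3k/5})$.

Put $L_k=k^2$ in the flat case and $L_k=100$ in the fat case. For $1\le k\le K$, a \emph{$k$-piece} is a directed path in $H_k$ with between $1$ and $L_k$ edges, all horizontal. Let $I_k$ be the set of $k$-pieces and $I=\bigcup_kI_k$. In the flat case pieces are straight, and in the fat case they have bounded length. So in both cases a $k$-cell lies on $O(k^4)$ pieces.

\paragraph{Random paths.}

Given $u,v\in V$, we construct paths $P_K,\dots,P_0$, where $P_k$ leads in $H_k$ from the cell of $u$ to the cell of $v$. The path $P_K$ is a single cell.

Suppose that $P_k=(C_0,C_1,\dots)$ has been constructed. Choose a residue modulo $L_k$ uniformly at random. Delete the vertical edges of $P_k$, and break the rest at each $C_i$ whose index has the chosen residue. This partitions the horizontal edges into $k$-pieces, which we call \emph{used}. For each used piece $\sigma$, toss a new coin $\eps_\sigma\in\{1,-1\}$.

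The path $P_{k-1}$ follows $P_k$. It crosses the side faces of $\sigma$ through their upper halves if $\eps_\sigma=1$, and through their lower halves otherwise. It keeps the vertical edges of $P_k$. Inside each $C_i$ it crosses the middle face if it has to change halves. No cell is visited twice.

A \emph{run} is an outcome of this whole process. It determines $P_0$ and a vector $\eps\in\{0,\pm1\}^I$, with $\eps_\sigma=0$ for unused pieces. We will need to give each coin its own fixed bias. The next claim shows that only a few coins need to be fair.

\begin{claim}\label{spread}
Fix $z\in V$. Let $Z_k$ be the $k$-cell containing $z$, and let $J_z$ consist of the $k$-pieces containing $Z_k$, for all $k$. There is a nonnegative vector $w\in\R^V$ such that
\[
\Pr[z\in P_0]\le w(u)+w(v)
\]
whenever $u\ne v$ and the coins in $J_z$ are fair, whatever the other biases are. Moreover, $\|w\|^2=O(\log N)$ in the flat case and $\|w\|^2=O(1)$ in the fat case.
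\end{claim}

\begin{proof}
Let $a_k$ be the maximum of $\Pr[P_k\text{ crosses }F]/|F|$ over the faces $F$ of $Z_k$, with $a_K=0$. We go through the faces of $Z_{k-1}$. The top or bottom face of $Z_k$ keeps its probability and its area. For a half of a side face of $Z_k$, both are halved, as the relevant coin is fair.

For the middle face, suppose that $P_k$ visits $Z_k$ and $u,v\notin Z_k$. If two, one or none of the edges of $P_k$ at $Z_k$ are vertical, then the middle face is crossed with conditional probability $1$, $1/2$ or $1/(2L_k)$, respectively. The first two cases contribute half the expected number of vertical edges at $Z_k$, hence at most $A_ka_k$. The third case uses two of the at most six side faces, so it occurs with probability at most $\frac12\cdot6\cdot2A_ka_k$. Therefore
\[
a_{k-1}\le\Bigl(1+\frac3{L_k}\Bigr)a_k+\frac{\one_{Z_k}(u)+\one_{Z_k}(v)}{A_k}.
\]
Since $\Pr[z\in P_0]\le8a_0$, we can take
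\[
w=8\sum_{k=1}^K\frac{\one_{Z_k}}{A_k}\prod_{i=1}^{k-1}\Bigl(1+\frac3{L_i}\Bigr).
\]
The product is $O(1)$ in the flat case, and at most $1.03^k\le2^{k/20}$ in the fat case. Let $k(u)$ be the least $k$ with $u\in Z_k$. Then $w(u)=O(2^{-k(u)/2})$ in the flat case and $w(u)=O(2^{-0.55k(u)})$ in the fat case. At most $2^k$ vertices have $k(u)=k$, and the bounds on $\|w\|^2$ follow.
\end{proof}

\paragraph{Flows from counters.}

We use three kinds of flows on $H_{k-1}$.
\begin{itemize}
\item The \emph{refinement} $R_kx$ of a flow $x$ on $H_k$ keeps the flow through top and bottom faces, and divides the flow through each side face equally between its halves. The upward flow through the middle face of a cell is the average of the upward flows through its top and bottom, where a missing face counts as $0$. Each half of a cell then gets half of the excess of the cell.
\item For $v\in V$, the flow $b_{k,v}$ sends $1/2$ across the middle face of the $k$-cell of $v$, into the half that contains $v$.
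\item For $\sigma\in I_k$, the circulation $c_\sigma$ sends $1/2$ forward along the upper halves of the cells of $\sigma$ and back along their lower halves. It is closed through the middle faces of the first and last cell.
\end{itemize}
For $v\in V$ and $\xi\in\Z^I$, define $x(v,\xi)=x_0$ by the recursion
\begin{equation}\label{rec}
x_K=0,\qquad x_{k-1}=R_kx_k+b_{k,v}-b_{k,s}+\sum_{\sigma\in I_k}\xi_\sigma c_\sigma .
\end{equation}
We call $\xi_\sigma$ the \emph{counter} of $\sigma$. Let $\Xi$ be the set of all $\xi\in\Z^I$ such that $|\xi_\sigma|\le k$ whenever $\sigma\in I_k$.

\begin{claim}\label{counters}
\begin{enumerate}
\item[(a)] The flow $x(v,\xi)$ has excess $\one_v-\one_s$.
\item[(b)] For $\xi\in\Xi$, its values are bounded by an absolute constant $B$.
\item[(c)] Every run from $u$ to $v$ satisfies $x(v,\xi+\eps)=x(u,\xi)+P_0$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Refinement divides a unit of excess in the cell of $v$ between the two halves, and $b_{k,v}$ moves it to the half containing $v$. The same applies to $s$, and circulations have no excess.

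(b) Refinement does not increase $\max_F|x(F)|/|F|$. The other terms in~\eqref{rec} add $O(k^5)$ to the flow through a face, and this face has area at least $A_k/2$. Finally, $\sum_kk^5/A_k=O(1)$.

(c) Let $y_k$ be the difference of the recursions for $(v,\xi+\eps)$ and $(u,\xi)$. Then $y_K=0=P_K$ as flows, and
\[
y_{k-1}=R_ky_k+b_{k,v}-b_{k,u}+\sum_{\sigma\in I_k}\eps_\sigma c_\sigma .
\]
Assume $y_k=P_k$. The upper and lower half of a face crossed by a used piece $\sigma$ then carry $(1+\eps_\sigma)/2$ and $(1-\eps_\sigma)/2$. Hence $y_{k-1}$ and $P_{k-1}$ agree on all faces other than the middle faces. They also have the same excesses, as in~(a). Each $(k-1)$-cell is incident to exactly one middle face, so they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flow}]
For $\sigma\in I_k$ put
\[
\psi_\sigma(i)=\cos\frac{\pi i}{2k+2},\qquad\lambda_\sigma=\cos\frac{\pi}{2k+2}.
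\]
The function $\psi_\sigma$ is positive for $|i|\le k$, vanishes at $\pm(k+1)$, and satisfies
\begin{equation}\label{cos}
\psi_\sigma(i+1)+\psi_\sigma(i-1)=2\lambda_\sigma\psi_\sigma(i).
\end{equation}
For $J\subseteq I$, define a positive vector $g_J$ on $\Xi$ by $g_J(\xi)=\prod_{\sigma\notin J}\psi_\sigma(\xi_\sigma)$.

Let $p(r)$ be the probability of a run $r$ when all coins are fair. For a set $E$ of runs from $u$ to $v$, define a $\Xi\times\Xi$ matrix by
\[
T^E(\xi,\xi')=\sum_{r\in E:\ \xi+\eps(r)=\xi'}p(r)\prod_{\sigma\text{ used in }r}\lambda_\sigma^{-1}.
\]
Write $T_{uv}$ for this matrix if $E$ contains all runs, and $T_{uv}^z$ if $E$ consists of the runs with $z\in P_0$.

Fix $J$ and $\xi\in\Xi$. Keep the coins in $J$ fair, and let each coin $\sigma\notin J$ show $\pm1$ with probability $\psi_\sigma(\xi_\sigma\pm1)/(2\lambda_\sigma\psi_\sigma(\xi_\sigma))$. These two numbers sum to $1$ by~\eqref{cos}. Let $p'(r)$ be the probability of $r$ with these biases. No piece is used twice in a run, so
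\begin{equation}\label{tilt}
\frac{(T^Eg_J)(\xi)}{g_J(\xi)}=\sum_{r\in E:\ \xi+\eps(r)\in\Xi}p'(r)\prod_{\sigma\in J\text{ used in }r}\lambda_\sigma^{-1}.
\end{equation}
The same identity holds for the transpose of $T^E$, with $\xi-\eps(r)$ in place of $\xi+\eps(r)$ and with the biases reversed. We apply it twice.

First take $J=\emptyset$. Runs that leave $\Xi$ have $p'(r)=0$, so
\begin{equation}\label{eigen}
T_{uv}\,g_\emptyset=g_\emptyset .
\end{equation}

Next take $J=J_z$ and $u\ne v$. For each $k$, a run uses at most two $k$-pieces containing $Z_k$. So the product in~\eqref{tilt} is at most the constant $C=\prod_{k\ge1}\cos^{-2}\frac{\pi}{2k+2}$. By Claim~\ref{spread}, both $T_{uv}^z$ and its transpose map $g_J$ to a vector that is entrywise at most $C(w(u)+w(v))g_J$. The Schur test gives
\begin{equation}\label{block}
\|T_{uv}^z\|\le C\bigl(w(u)+w(v)\bigr).
\end{equation}

Let $S$ be the set of pairs $(v,\xi)\in V\times\Xi$ for which $x(v,\xi)$ is an integer flow. It contains $(s,0)$. By Claim~\ref{counters}(a) and~(b), each $(v,\xi)\in S$ names an input with sink $v$. Form the block matrix with blocks $T_{uv}$ for $u\ne v$ and zero blocks on the diagonal, and let $\Gamma$ be its restriction to $S\times S$.

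By Claim~\ref{counters}(c), the block matrix has no nonzero entry between $S$ and its complement. Hence by~\eqref{eigen}, the positive vector $(v,\xi)\mapsto g_\emptyset(\xi)$ on $S$ is an eigenvector of $\Gamma$ with eigenvalue $N-1$.

Again by Claim~\ref{counters}(c), two inputs related by a run give different answers at $z$ exactly if $z\in P_0$. So $\Gamma_z$ is a submatrix of the matrix with off-diagonal blocks $T_{uv}^z$. The norm of a block matrix is at most the norm of the matrix of its block norms. Thus~\eqref{block} yields
\[
\|\Gamma_z\|\le C\,\|w\one^T+\one w^T\|\le2C\sqrt N\,\|w\| .
\]
This is $O(\sqrt{N\log N})$ in the flat case and $O(\sqrt N)$ in the fat case. Claim~\ref{adv} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grid}]
The upper bounds were proved in Section~\ref{upper}. At least one query is always needed, so for the lower bounds we may assume that $n^d$ is large. For $d=2$, apply Theorem~\ref{flow} and Claim~\ref{uncross} to the largest flat box of side at most $n/\mu$.

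For $d\ge3$, divide the coordinates into four groups, possibly empty, of size at most $\lceil d/4\rceil\le2d/5$. Take a Hamiltonian path in the grid spanned by each group. Their product is an $m_1\times m_2\times m_3\times m_4$ grid that spans $G_d(n)$. With the sides in decreasing order, we have $m_1\le n^{2d/5}$ and therefore $m_2\ge n^{d/5}$. Likewise $m_3\ge n^{d/10}$.

Divide $m_1$, $m_2$ and $m_3$ by $\mu$, replace $m_4$ by $\max(1,m_4/\mu)$, and round all sides down to powers of two. The resulting box has $N\ge n^d/(16\mu^4)$ vertices, and its blow-up from Claim~\ref{uncross} fits into $G_d(n)$. Its longest side is at most $n^{2d/5}/\mu\le 4\mu^{3/5}N^{2/5}$. Set $C_0=4$, and halve the longest side as long as the box is not fat. Four such steps divide the longest side by at least $2$ and the volume by $16$, which need not make the box fat, so we bound the number of steps directly.

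The groups can be chosen with sizes differing by at most one. If $d\ne5$, then $\lceil d/4\rceil\le d/3$, so the longest side is at most $n^{d/3}$, and the box is fat without any halving once $n^d$ is large. If $d=5$, the sides are $\Theta(n^2),\Theta(n),\Theta(n),\Theta(n)$. For large $n$, the first $O(\log\mu)$ steps then all halve the first side, and each divides the ratio of the longest side to $N^{2/5}$ by $2^{3/5}$. So $O(\log\mu)$ steps suffice. In both cases we obtain a fat box with $\Theta(n^d)$ vertices, and Theorem~\ref{flow} and Claim~\ref{uncross} give the bound $\Omega(n^{d/2})$.
\end{proof}

A graph of treewidth $k$ that excludes a fixed minor has an $\Omega(k)\times\Omega(k)$ grid minor~\cite{DH}. By Observation~\ref{minor} we obtain the following.

\begin{cor}
If a connected graph $G$ excludes a fixed minor and has treewidth $k\ge2$, then $q(G)=\Omega(k/\sqrt{\log k})$.
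\end{cor}

The separator algorithm of~\cite{GKPRW} uses $O(k\log N)$ queries in such a graph with $N$ vertices. So on every planar graph the quantum speedup is at most polylogarithmic.

\section{Concluding Remarks}\label{concl}

Our hard instances contain only one path. Hence the lower bounds remain valid if the start of another path is also accepted as a solution, as in $\mathbf{PPAD}$, or if the directions are hidden, as in $\mathbf{PPA}$.

The instances do contain cycles, while the deterministic lower bound of~\cite{GKPRW} holds without them. Let $q_P(G)$ be the quantum complexity when $D$ is promised to be a single path. From dimension three on, this promise does not change the exponent.

\begin{theorem}\label{single}
For fixed $d\ge3$ we have $\Omega(n^{d/2}/\sqrt{\log n})\le q_P(G_d(n))\le O(n^{d/2})$.
\end{theorem}

We prove this in Appendix~\ref{app:single}. The construction has one connection that must cross the others, and we do not know the order of $q_P(G_2(n))$.

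It also remains open to describe $q(G)$ for all graphs. The size of balanced separators alone cannot do this: among graphs whose separators have size about $k$, the planar grid needs $\Theta(k/\sqrt{\log k})$ queries and the three-dimensional grid needs $\Theta(k^{3/4})$.

\appendix

\section{Proof of Theorem~\ref{fixed}}\label{app:fixed}

In this appendix constants may depend on $d$.

\paragraph{Upper bounds.}
For $d\ge3$, apply Grover search to the cells, to the grid points, or to a grid of mesh $c\eps/L$ with a small constant $c$.

For $d=2$, consider any triangulated disc with $N$ vertices whose boundary is divided into three arcs by vertices $v_0,v_1,v_2$, such that the arc $v_iv_j$ has only the colors $i$ and $j$. Join a new vertex of color $0$ to the whole arc $v_0v_1$. This creates no three-colored triangle and leaves exactly one boundary edge with colors $0$ and $1$. In the dual graph, direct each edge that crosses an edge with colors $0$ and $1$ so that color $0$ is always on the same side. Choose the side so that the outer face starts a path. As in the usual proof of Sperner's lemma, we get disjoint paths and cycles whose endvertices are three-colored triangles. Theorem~\ref{planar} finds one with $O(\sqrt{N/\log N})$ queries. This covers the Sperner problem.

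For the discrete Brouwer problem, add a top row with value $-e_2$ and then a right column with value $-e_1$. Use color $1$ for $-e_1$, color $2$ for $-e_2$ and color $0$ otherwise, and triangulate the grid squares. The boundary condition above holds. In a three-colored triangle, the vertex of color $0$ can have neither the value $e_1$ nor $e_2$, so it is a zero.

For the Brouwer problem, take a triangulated grid of mesh at most $c\eps/L$, and values of $F$ with precision $c\eps$. Give $y$ the least color $i\in\{1,2\}$ such that $F_i(y)<y_i$ or $y_i=1$, and color $0$ if there is none. Again the boundary condition holds. On a three-colored triangle, each coordinate of the rounded displacement takes a nonnegative and a nonpositive value. For small $c$, every vertex of this triangle is a solution.

\paragraph{Lower bounds.}
Reductions from paths to fixed points go back to~\cite{HPV}; see also~\cite{CT,CST}. We give a short one based on Hopf's theorem: two maps $S^{d-1}\to S^{d-1}$ are homotopic if and only if they have the same degree. For Lipschitz maps, the homotopy can be taken to be Lipschitz.

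Take an instance in $G_d(n)$ with a unique endvertex $t$, and identify each vertex $v$ with the cube $v+[0,1]^d$. Add to the flow $D$ a fixed path that enters $[0,n]^d$ through an outer facet $E$ of the corner cube $[0,1]^d$ and leads to $s$. Now the flow through each facet is an integer in $[-2,2]$. The net inflow is $1$ for the cube of $t$ and $0$ for every other cube. Let $p$ be the center of the corner cube. We construct an $O(1)$-Lipschitz map $g\colon\R^d\to\R^d$ such that
\begin{enumerate}
\item[(i)] each value of $g$ is determined by one query;
\item[(ii)] $\|g\|\le1$, with equality outside the interior of the cube of $t$;
\item[(iii)] $g(z)=(z-p)/\|z-p\|$ whenever $\|z-p\|\ge2dn$.
\end{enumerate}

Fix $o\in S^{d-1}$. For each integer $k\in[-2,2]$, fix a Lipschitz map $[0,1]^{d-1}\to S^{d-1}$ of degree $k$ that sends the boundary to $o$. For $k=0$ take the constant map. Put one of these maps on each facet, so that its contribution to the degree on the boundary of an adjacent cube is the inflow through this facet. The requirements of the two adjacent cubes agree, since they induce opposite orientations.

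On the boundary of each cube other than that of $t$, the degree is $0$. So $g$ extends to a Lipschitz map from this cube to $S^{d-1}$. In the cube of $t$, let $g$ be zero at the center and linear on the segments from the center to the boundary. There are finitely many boundary patterns, and we fix one extension for each.

For a unit vector $\theta$, let $\gamma(\theta)$ be the value of $g$ where the ray from $p$ in direction $\theta$ meets $E$, and let $\gamma(\theta)=o$ if the ray misses $E$. This is a Lipschitz map of degree $1$ that depends on neither $n$ nor $D$. Outside $[0,n]^d$ and up to distance $dn$ from $p$, put $g(z)=\gamma((z-p)/\|z-p\|)$. This agrees with $g$ on the boundary of $[0,n]^d$. Between the distances $dn$ and $2dn$, use a fixed Lipschitz homotopy from $\gamma$ to the identity. Beyond that, define $g$ by~(iii).

It remains to turn $g$ into instances with size parameter $O(n)$ whose solutions reveal $t$. Theorem~\ref{grid} then gives the lower bounds.

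\emph{Brouwer.} Let $y_0$ be the center of $[0,1]^d$ and $F(y)=y-2\eps\,g\bigl(p+8dn(y-y_0)\bigr)$. Every point moves by at most $1/4$, and points at distance at least $1/4$ from $y_0$ move straight toward $y_0$. So $F$ maps the cube to itself. The displacement is $O(\eps n)$-Lipschitz, and by~(ii) every solution corresponds to an interior point of the cube of $t$.

\emph{Discrete Brouwer.} Take a grid of small constant mesh on $p+[-2dn,2dn]^d$. Put $f(z)=0$ if $\|g(z)\|<1$. Otherwise put $f(z)=-\operatorname{sign}(g_i(z))e_i$ for the first $i$ that maximizes $|g_i(z)|$. Opposite values at neighboring points would force $g$ to change by at least $2/\sqrt d$, which a small mesh excludes. By~(iii), $f$ points inward on the boundary, and by~(ii) all zeros lie inside the cube of $t$.

\emph{Sperner.} Take a regular simplex with center $p$, inradius $2dn$ and corners $p+a_0,\dots,p+a_d$, triangulated with small constant mesh. Color $z$ by the first $i$ that maximizes $\langle g(z),a_i\rangle$. On the boundary this is the index of a largest barycentric coordinate, so the coloring is admissible. The $d+1$ closed subsets of $S^{d-1}$ on which a given index is a maximizer have no common point. By compactness, no set of sufficiently small diameter meets all of them. Hence a cell with all colors has a vertex with $\|g\|<1$. This vertex lies inside the cube of $t$, and $O(1)$ further queries identify it.
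\qed

\section{Proof of Theorem~\ref{single}}\label{app:single}

The upper bound is Grover search. For the lower bound, we first show that the single-path problem in an $O(n)\times O(n)\times3$ grid needs $\Omega(n/\sqrt{\log n})$ queries.

Take an instance of the flow problem in the flat $n\times n$ box, with $s$ in the left column. Add $B+1$ units of flow from left to right along every row, entering and leaving the box. Let one more unit enter at $s$ from the left. Now every edge within a row carries positive flow to the right, so the flow has no directed cycle.

The block construction of Claim~\ref{uncross} turns this flow into $m=(B+1)n+1$ disjoint paths in a planar grid, with no cycles. They start at fixed entrances $1,\dots,m$ on the left side. One of them, say the $j$-th, ends in the block of $t$. The others end at fixed exits $1,\dots,m-1$ on the right side. Number both from top to bottom. By planarity, entrance $i$ leads to exit $i$ if $i<j$, and to exit $i-1$ if $i>j$.

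Connect exit $i$ to entrance $i-1$ for $2\le i\le m-1$. Of the two remaining entrances $m-1$ and $m$, let $a$ be the one with the parity of $j$. Connect exit $1$ to entrance $a$, and make the other one the starting vertex. The first $m-2$ connections preserve the order, so they fit disjointly into a second layer if the blocks are large enough. The last one runs through a third layer.

The path from the starting vertex first visits, in decreasing order, the entrances $i>j$ with $i\not\equiv j\pmod 2$. It continues through $j-1,j-2,\dots,1$, and then through $a,a-2,\dots,j$. It therefore contains all $m$ paths and ends in the block of $t$. The connections depend only on the parity of $j$. We can thus solve the flow problem by running a single-path algorithm for both parities and verifying the two outputs. Theorem~\ref{flow} gives the stated bound.

By Observation~\ref{minor}, it remains to find an $\Omega(n^{d/2})\times\Omega(n^{d/2})\times3$ grid as a minor of $G_d(n)$. For $c\le\min(a,b)/3$, an $a\times b$ grid has a $c\times\Omega(ab/c)$ grid minor: fold a strip of width $c$ back and forth, reserving $c$ columns at each end for the turns. Also, minors are preserved under Cartesian products.

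If $d=2r$, then $G_d(n)$ contains the $n^r\times n^{r-1}\times n$ grid, and we fold the last two factors with $c=3$. If $d=2r+1$, it contains the $n^r\times n^r\times n$ grid. Folding the last two factors with $c=\lfloor\sqrt n\rfloor$ gives an $n^r\times\lfloor\sqrt n\rfloor\times\Omega(n^{d/2})$ grid, and we then fold the first two factors with $c=3$.
\qed

\end{document}
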